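# Random pivots suffice: a short proof of the Hamming-to-insdel compiler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every locally decodable or locally correctable code for Hamming errors can be turned into a binary one for insertions and deletions. The rate and the error tolerance lose constant factors, and the query complexity grows by a polylogarithmic factor. We give a short proof of this theorem. The decoder runs binary search with uniformly random pivots and ignores any pivot that contradicts the pivots it has already accepted. One induction analyses this search. For constant error rate and alphabet size, the proof also lowers the query overhead to $O(\log^2 n)$, from $O(\log^4 n)$ for decoding and $O(\log^5 n)$ for correction.

## 1. Background and result

Logarithms are in base 2, and $\mathrm{ED}(u,v)$ is the least number of insertions and deletions that turn $u$ into $v$.

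A code $C$ of length $n$ is a $(q,\delta,\varepsilon)$ *Hamming LDC* if a randomized decoder recovers any requested symbol of the message $x$, with probability at least $\frac12+\varepsilon$, from at most $q$ queries to any word within Hamming distance $\delta n$ of $C(x)$. Queries may be adaptive. The code is an *insdel LDC* if this holds for every word $w$ with $\mathrm{ED}(w,C(x))\le 2\delta n$, the decoder being told $|w|$. An *LCC* recovers symbols of $C(x)$ instead of symbols of $x$.

An *inner family* with parameters $\beta\ge1$ and $0<\gamma\le1$ provides, for every large $t$, an encoder $E:\{0,1\}^t\to\{0,1\}^\ell$ with $\ell\le\beta t$ and a decoder $D$ such that

$$\mathrm{ED}(v,E(u))\le\gamma\ell\quad\Longrightarrow\quad D(v)=u .$$

These are ordinary, non-local codes. Schulman and Zuckerman [11] constructed such a family with constant $\beta,\gamma$ and polynomial-time $E,D$.

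Throughout, we fix an inner family and a $(q,\delta,\varepsilon)$ Hamming LDC or LCC $C:\Sigma^k\to\Sigma^m$, with $0<\delta\le 1$ and $m$ sufficiently large.

### Previous results

Ostrovsky and Paskin-Cherniavsky [9] gave the first compiler from Hamming LDCs to insdel LDCs. Block, Blocki, Grigorescu, Kulkarni and Zhu reproved their result and extended it to LCCs.

**Theorem A** (main theorem of [3]). *If $C$ is an LDC, there is a binary $\big(q\cdot O(\log^4 n),\ \Omega(\gamma\delta),\ \varepsilon-\mathrm{negl}(n)\big)$ insdel LDC for the same messages, of length $n=O(\beta m\log|\Sigma|)$. The same holds for LCCs with $\log^5 n$ in place of $\log^4 n$.*

The constants in these query bounds depend on $\beta$ and $|\Sigma|$. In [3] the inner codewords must also have many ones in every long substring, and the proof is written out for LDCs only.

That proof finds block boundaries by detecting buffers of zeros. It takes the median of $\Theta(\log^2 n)$ decoded indices at each level of a binary search. It analyses the search through "locally good" blocks, all of whose neighbourhoods are lightly corrupted. Later compilers [2, 4] reuse this machinery, and we know of no simpler proof. Gupta [7] showed that constant-query insdel LDCs do not exist, so some overhead is necessary.

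### What is new

We use no buffers, medians or local goodness, and we need no weight condition on the inner code. We prove the following strengthening of Theorem A.

**Theorem 1.** *There is a binary code for the same messages, of length $n=O(\beta m\log|\Sigma|)$, which for every integer $r\ge1$ is an insdel LDC (an insdel LCC, if $C$ is an LCC) with parameters*

$$\Big(q\cdot O\big(r\beta\log|\Sigma|\,\log^2 n\big),\ \ \Omega(\gamma\delta),\ \ \varepsilon-\eta\Big),\qquad \eta=\binom mK2^{-rK},\quad K=\lceil\delta m/2\rceil .$$

*The implied constants are absolute.*

Two choices of $r$ are useful.

- For $r=\lceil\log^{3/2}n\rceil$, the loss $\eta\le n2^{-r}$ is negligible. This gives Theorem A for all $\delta$ and $\varepsilon$.
- For $r=\lceil\log(22/\delta)\rceil$, the bound $\binom mK\le(2\mathrm e/\delta)^K$ gives $\eta\le4^{-K}\le2^{-\delta m}$. For constant $\delta,\beta,|\Sigma|$, the overhead is then $O(\log^2n)$ and the loss is exponentially small.

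Sections 2–4 prove Theorem 1 for LDCs, and Theorem A for LCCs with constant $\varepsilon$. Section 5 is needed only for LCCs with arbitrary $\varepsilon$, and for the sharper LCC query bound.

The overall plan is that of [9, 3]: encode numbered blocks of $C(x)$, and answer the Hamming decoder's queries by searching for blocks. Our search and our way of laying out the blocks are different. Random pivots with resampling were used for erasure-resilient sortedness testing in [5]. The count of inversion endpoints in Lemma 2 is the symmetry behind the analyses of random pivoting in [1] and of random greedy independent sets in [12]. The tokens in Section 3 are a prefix-synchronized code in the sense of Gilbert [6].

## 2. Searching a corrupted sorted array

Let $a_1,\dots,a_N$ be integers, called *keys*. The procedure $\mathrm{Search}(i)$ looks for a position with key $i$. Its state $R=(I,J)$ consists of an interval $I$ of positions and an interval $J$ of keys. Initially $R=([N],\mathbb Z)$.

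> **One step.** If $I$ is empty, fail. Otherwise choose a *pivot* $p\in I$ uniformly at random and read $a_p$.
>
> - If $a_p=i$, return $p$.
> - If $a_p\notin J$, keep the current state.
> - Otherwise move to $R_p^-$ if $i<a_p$, and to $R_p^+$ if $i>a_p$.

Here

$$R_p^-=\big(I\cap(-\infty,p),\ J\cap(-\infty,a_p]\big),\qquad R_p^+=\big(I\cap(p,\infty),\ J\cap[a_p,\infty)\big).$$

The search fails if it has not returned after $\lceil 8\log(2N)\rceil$ steps.

**Lemma 2.** *Suppose that $b$ positions are marked bad, and the keys at the remaining (good) positions are nondecreasing. Then for all but at most $6b$ good positions $g$, $\mathrm{Search}(a_g)$ succeeds with probability at least $1/2$.*

The idea is that a random pivot rules out, on average, at least as many bad positions as good ones.

*Proof.* In a state $R=(I,J)$, call $x\in I$ *live* if $a_x\in J$, and *dead* otherwise. Let $s(R)$ be the number of live positions, and put

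$$\Phi(R)=\#\{\text{dead positions}\}+3\,\#\{\text{bad live positions}\}.$$

Let $f_T(R)$ be the sum, over good live $g$, of the probability that a search for $a_g$ started at $R$ does not succeed within $T$ steps. We show by induction on $T$ that

$$f_T(R)\le\Phi(R)+(5/6)^T s(R)^2. \tag{1}$$

Write $s=s(R)$. Since $f_T(R)\le s$, the bound holds if $T=0$ or if at least $s$ positions are dead. So assume that $T\ge1$ and that the first pivot $p$ is live with probability $\rho>1/2$. The distribution of $p$ does not depend on the target, so we may condition all the searches on the same $p$.

If $p$ is dead, the state does not change. The conditional sum is then $f_{T-1}(R)\le\Phi(R)+(5/6)^{T-1}s^2$.

Suppose $p$ is live. Two live positions $x<x'$ form an *inversion* if $a_x>a_{x'}$. Let $G_p$ and $B_p$ be the numbers of good and bad positions that form an inversion with $p$. Each position of $I\setminus\{p\}$ belongs to one of $R_p^-,R_p^+$. It keeps its status there, except that these $G_p+B_p$ positions become dead. Hence

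$$\Phi(R_p^-)+\Phi(R_p^+)\le\Phi(R)+G_p-2B_p .$$

If a good live $g$ forms no inversion with $p$, the search for $a_g$ either succeeds at once or moves to the state in which $g$ is live. By induction, the conditional sum is therefore at most

$$G_p+f_{T-1}(R_p^-)+f_{T-1}(R_p^+)\le\Phi(R)+2(G_p-B_p)+(5/6)^{T-1}\big(s(R_p^-)^2+s(R_p^+)^2\big).$$

Now average over the live $p$.

- The sums $\sum_pG_p$ and $\sum_pB_p$ count the good and the bad endpoints of inversions. Every inversion has a bad endpoint, so the average of $G_p-B_p$ is at most $0$.
- If $p$ is the $j$th live position, then $s(R_p^-)\le j-1$ and $s(R_p^+)\le s-j$. So the average of the two squares' sum is at most $\frac2s\sum_{j=0}^{s-1}j^2\le\frac23s^2$.

Since $(1-\rho)+\frac23\rho\le\frac56$, this proves (1).

For the initial state and $T=\lceil8\log(2N)\rceil$, the right side of (1) is at most $3b+\frac14$, because $(5/6)^4<\frac12$. So at most $6b$ of the failure probabilities exceed $1/2$. ∎

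## 3. From a received word to an array

**Tokens.** Fix a width $t$. The *token* of a letter $x\in\{0,1\}^t$ is

$$0\,0\,1\,x_1\,1\,x_2\,1\cdots x_t\,1 .$$

A token contains $00$ only at its start, and it ends in $1$. So two occurrences of tokens in a binary string never overlap. In particular, a concatenation of tokens contains only the intended occurrences.

Let $\mathrm{parse}(v)$ list the letters whose tokens occur in $v$, from left to right. One insertion or deletion destroys at most one occurrence and creates at most one. Therefore

$$\mathrm{ED}(\mathrm{parse}(v),\mathrm{parse}(v'))\le2\,\mathrm{ED}(v,v'). \tag{2}$$

**Layout.** Use three-bit letters, each consisting of a *colour* in $\{0,1,2,3\}$ and a data bit. The *frame* of $z\in\{0,1\}^\ell$ in colour $\kappa$ replaces each bit $x$ of $z$ by the token of $(\kappa,x)$. It has $9\ell$ bits.

Given $z_1,\dots,z_d\in\{0,1\}^\ell$, let *segment* $i$ consist of eight frames of $z_i$, in colours $0,1,2,3,0,1,2,3$. The *layout* of $z_1,\dots,z_d$ is the concatenation $c$ of the $d$ segments. Its length is $n=72\ell d$.

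**Reading.** Let $\pi_\kappa(v)$ be the string of data bits of the colour-$\kappa$ letters in $\mathrm{parse}(v)$. Filtering by colour does not increase edit distance, so (2) also holds for $\pi_\kappa$.

Cut a word $w\in\{0,1\}^n$ into $N=3d$ windows $w_1,\dots,w_N$ of $24\ell$ bits each. Let $v_p$ be the longest of the four strings $\pi_\kappa(w_p)$, with ties broken by colour.

**Lemma 3.** *Let $\Delta=\mathrm{ED}(w,c)$ and $0<h\le\ell/6$. There are numbers $e_1,\dots,e_N\ge0$, with sum at most $\Delta$, for which the following holds. Call $p$ good if $e_p\le h$. Each good $p$ has an index $i(p)\in[d]$ such that:*

*(a) $\mathrm{ED}(v_p,z_{i(p)})\le6e_p$;*

*(b) $i(p)$ is nondecreasing in $p$;*

*(c) all but at most $2\Delta/h$ indices in $[d]$ equal $i(p)$ for some good $p$.*

*Proof.* Apply a shortest edit sequence from $w$ to $c$, assigning each operation to a window. This cuts $c$ into consecutive pieces $c_1,\dots,c_N$ such that the numbers $e_p=\mathrm{ED}(w_p,c_p)$ sum to at most $\Delta$.

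(a) A good piece has between $23\ell$ and $25\ell$ bits, which is between two and three frame lengths. So it contains a whole frame and meets at most four frames, all of different colours. Thus every nonempty $\pi_\kappa(c_p)$ is a substring of $z_i$ for a segment $i$ that meets $c_p$, and at least one of them has length $\ell$.

By (2), $|v_p|\ge\ell-2e_p$. Let $\kappa$ be the colour chosen for $v_p$. By (2) again, $|\pi_\kappa(c_p)|\ge\ell-4e_p>0$. Let $i(p)$ be the segment from which $\pi_\kappa(c_p)$ comes. Then $\mathrm{ED}(v_p,z_{i(p)})\le2e_p+4e_p$.

(b) The pieces are in order, and $c_p$ meets segment $i(p)$.

(c) A good piece that meets the two middle frames of segment $i$ lies inside that segment, so it has index $i$. Hence, if $i$ is not an index of a good piece, these $18\ell$ middle bits are covered by bad pieces. There are at most $\Delta/h$ bad pieces, and their total length is at most $24\ell\Delta/h+\Delta\le25\ell\Delta/h$. So at most $\frac{25}{18}\Delta/h$ indices are missed. ∎

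## 4. The compiler

**Encoder.** Let $\tau=\lceil\log m/\log|\Sigma|\rceil$. Split $y=C(x)$ into $d=\lceil m/\tau\rceil$ blocks $y_1,\dots,y_d$ of $\tau$ symbols, padding the last one. Note that $d\tau\le2m$. The pair $(i,y_i)$ takes $O(\tau\log|\Sigma|)$ bits. Output the layout $c$ of the strings

$$z_i=E(i,y_i)\in\{0,1\}^\ell .$$

Then $n=72\ell d=O(\beta m\log|\Sigma|)$ and $\ell=O(\beta\log n)$.

**Decoder.** Let $\delta'=10^{-5}\gamma\delta$, and suppose the received word is within edit distance $2\delta'n$ of $c$. Truncate or pad it to a word $w$ of length $n$. This at most doubles the distance, so $\Delta=\mathrm{ED}(w,c)\le4\delta'n$.

View $w$ as an array whose $p$th entry is $D(v_p)=(a_p,u_p)$, with key $a_p$ and payload $u_p$. If $D$ returns no valid pair, use a fixed default pair. Reading an entry costs $24\ell$ queries.

Run the decoder of $C$. When it asks for a symbol in block $i$, run $\mathrm{Search}(i)$ up to $r$ times. If a run returns $p$, read the answer from $u_p$. If all runs fail, answer with a default symbol. Use independent coins for different coordinates, and answer repeated queries consistently. The total number of queries is

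$$q\cdot r\cdot\lceil8\log(2N)\rceil\cdot24\ell=q\cdot O(r\beta\log^2n).$$

If $D$ runs in polynomial time, the time overhead per query is $r\cdot\mathrm{poly}(\beta\log n)$.

**Correctness.** Imagine that the coins for all $m$ coordinates are tossed in advance. The answers then form a random word $\hat y\in\Sigma^m$, independent of the Hamming decoder's own coins. We claim that

$$\Pr[\hat y\text{ differs from }y\text{ in more than }\delta m\text{ coordinates}]\le\eta. \tag{3}$$

Apply Lemma 3 with $h=\gamma\ell/6$. At most $\Delta/h$ entries are bad. By (a), each good entry equals $(i(p),y_{i(p)})$. By (b), the good keys are nondecreasing. Call block $i$ *exceptional* in any of three cases.

1. No good entry has key $i$. By (c), there are at most $2\Delta/h$ such blocks.
2. Some bad entry has key $i$. There are at most $\Delta/h$ such blocks.
3. Some good entry has key $i$, but $\mathrm{Search}(i)$ succeeds with probability less than $1/2$. By Lemma 2, there are at most $6\Delta/h$ such blocks.

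The number of coordinates in exceptional blocks is at most

$$\frac{9\Delta\tau}h\le\frac{54\cdot288\,\delta'd\tau}{\gamma}\le\frac{\delta m}2 .$$

For any other coordinate, a successful search returns a good entry with the right key, and hence the right symbol. These coordinates are therefore wrong independently, each with probability at most $2^{-r}$. The probability that some $K$ of them are wrong is at most $\binom mK2^{-rK}=\eta$. This proves (3).

Whenever $\hat y$ is within distance $\delta m$ of $y$, the Hamming decoder succeeds with probability at least $\frac12+\varepsilon$. This proves Theorem 1 for LDCs. ∎

**LCCs with constant $\varepsilon$.** Each bit of $c$ is determined by one block $y_i$. Recover each of its $\tau$ symbols by a majority vote of $M$ independent runs of the Hamming corrector on the same $\hat y$, and re-encode the block.

If $\hat y$ is within distance $\delta m$ of $y$, a vote fails with probability at most $(1-4\varepsilon^2)^{M/2}$. Some $M=O(\log(2\tau))$ makes this at most $(\frac12-\varepsilon)/\tau$. By (3) and a union bound, the output is correct with probability at least $\frac12+\varepsilon-\eta$. With $r=\lceil\log^{3/2}n\rceil$, the overhead is $O(\tau Mr\beta\log^2n)=O(\beta\log^5n)$, as Theorem A requires. ∎

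## 5. LCCs with arbitrary advantage

The majority vote is expensive when $\varepsilon$ is tiny. To avoid it, we change the strings $z_i$ so that every bit of $c$ is either a constant or a copy of one bit of $y$. The search and the layout stay the same.

We index the payload with a synchronization string, following Haeupler and Shahrasbi [8]. For completeness we prove the two facts we need, the first by Rosenfeld's counting method [10].

A *self-matching* of a string $X$ is a strictly increasing partial map $\mu$ from its positions to its positions such that $X_{\mu(j)}=X_j$. Call $X$ *repetitive* if it has a self-matching with no fixed point that is defined on more than half of its positions.

**Lemma 4.** *Over an alphabet of 256 letters, there are strings of every length with no repetitive substring.*

*Proof.* An increasing partial map on $s$ positions is determined by its domain and its image, so there are at most $4^s$ of them. If it has no fixed point, it has no cycle. Its constraints $X_{\mu(j)}=X_j$ then each remove one free letter. Hence at most $4^s\cdot256^{s/2}=64^s$ strings of length $s$ are repetitive.

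Let $W_j$ count the strings of length $j$ with no repetitive substring, so $W_0=1$. We show by induction that $W_{j+1}\ge128W_j$. Appending a letter to such a string can only create a repetitive suffix. Therefore

$$W_{j+1}\ge256W_j-\sum_{s=1}^{j+1}64^sW_{j+1-s}\ge256W_j-W_j\sum_{s\ge1}64^s\,128^{1-s}=128W_j.\qquad∎$$

We may assume that the codewords of $C$ are binary. To arrange this, encode each symbol by a binary code of constant rate and constant relative Hamming distance. The new corrector decodes each queried symbol to the nearest codeword and re-encodes its output. This multiplies $q$ and $m$ by $O(\log|\Sigma|)$, multiplies $\delta$ by an absolute constant, and preserves $\varepsilon$.

Now apply the inner code only to the index $i\in[m]$. Redefine the block length $\tau=O(\beta\log m)$ to be the length of $E(i)$. Fix a string $S$ of length $\tau$ as in Lemma 4. It can be found once, by exhaustive search, in time $m^{O(\beta)}$. Let $Z_i$ be the string of ten-bit letters

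$$\big(E(i)_j,\ S_j,\ (y_i)_j\big),\qquad j=1,\dots,\tau .$$

Let $z_i$ be the concatenation of their tokens, so that $\ell=23\tau$.

**Lemma 5.** *From any $v$ with $\mathrm{ED}(v,z_i)\le e\le\gamma\tau/2$, one can compute $i$ and a string $u$ that differs from $y_i$ in at most $4e$ bits.*

*Proof.* Let $V=\mathrm{parse}(v)$, using ten-bit letters. By (2), $V$ arises from $Z_i$ by $\alpha$ deletions and $\alpha'$ insertions, where $\alpha+\alpha'\le2e\le\gamma\tau$. So $D$ recovers $i$ from the first coordinates of $V$.

Compute a longest common subsequence of $S$ and the second coordinates of $V$. If $S_j$ is matched to a letter of $V$, let $u_j$ be that letter's third coordinate. Otherwise let $u_j=0$.

There are at least $\tau-\alpha$ matched pairs, and at most $\alpha'$ of them use inserted letters. Trace the other matched letters back to their positions in $Z_i$. This gives a self-matching $\mu$ of $S$ that is undefined on at most $2e$ positions. The bit $u_j$ is correct whenever $\mu(j)=j$.

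Split the positions that are not fixed points of $\mu$ into maximal intervals. Since $\mu$ is increasing, it maps each interval into itself. By the choice of $S$, it is undefined on at least half of each interval. So the intervals have total length at most $4e$. ∎

*Proof of Theorem 1 for LCCs.* Run the construction of Section 4 with these $z_i$, using Lemma 5 to decode the entries. Take $h=\gamma\tau/12$ and $\delta'=10^{-7}\gamma\delta$. The length is $n=72\cdot23\,\tau d\le3312\,m$.

By Lemmas 3(a) and 5, a good entry $p$ has key $i(p)$ and at most $24e_p$ wrong payload bits. The count of exceptional blocks used only the keys, so it is still at most $9\Delta/h$. Set aside the coordinates in exceptional blocks, together with those that are wrong in some good entry. Their number is at most

$$\frac{9\Delta\tau}h+24\Delta\le\frac{132\Delta}\gamma\le\frac{528\,\delta'n}\gamma\le\frac{\delta m}2 .$$

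The remaining coordinates are again wrong independently, each with probability at most $2^{-r}$. So (3) holds.

Every bit of $c$ is a known constant or a copy of a known coordinate of $y$. One run of the Hamming corrector therefore recovers it with probability at least $\frac12+\varepsilon-\eta$. Each simulated binary query costs $O(r\ell\log N)=O(r\beta\log^2n)$ queries. Including the factor $O(\log|\Sigma|)$ from the reduction to binary codewords gives the stated bounds. ∎
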